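\documentclass[aps,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact scaling laws for the multiplicity ratio in leptoproduction
of hadrons in nuclear medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the approximate $\tau$ scaling of the nuclear
multiplicity ratio $R_M^h(\nu,z)$ can be replaced by exact laws. In the
string absorption model, with the full distribution of formation lengths
and an arbitrary splitting function, an explicit linear combination of
ratios at fixed hadron energy depends on
$\tau_{lead.}=(1-z)\nu/\kappa$ alone. Its coefficients contain neither the
nuclear density nor the absorption cross sections. The ratio itself can
scale at all energies only in $\tau_{lead.}$. It never does so for the
standard Lund string. For quark energy loss it does so if and only if the
fragmentation function is proportional to $z^{-1-\beta}(1-z)^\beta$.
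Finally, we prove sharp bounds on the local exponent $\lambda$ of the
variable $z^\lambda(1-z)\nu$. For a $\nu$-independent energy loss and a
pion-like fragmentation function $-1\le\lambda\le0$, whatever the quenching
weight. For the standard string in a uniform nucleus $\lambda>0.43$,
whatever the opacity. An explicit gap remains for Woods--Saxon nuclei.
\end{abstract}
\maketitle

\section{Introduction}

A quark struck in deep inelastic scattering (DIS) turns into hadrons over
a distance of a few femtometers or more. A nuclear target has a similar
size, so its effect on the hadron yield carries information on how this
process develops in space and time.

The usual measure of the effect is the ratio $R_M^h$ of hadron
multiplicities on a nucleus and on deuterium. It depends mainly on the
photon energy $\nu$ and on the fraction $z$ of this energy taken by the
hadron. Data in both variables are available from
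HERMES~\cite{hermes07,hermes11} and CLAS~\cite{clas}.

Akopov, Grigoryan and Akopov~\cite{aga07,aga08} found that the HERMES pion
data lie close to a line $a_{11}+a_{12}\tau$, where $\tau(\nu,z)$ is a
formation time. The leading-hadron time $\tau_{lead.}$ and the mean Lund
time $\tau_{Lund}$ both gave good fits, while
$\tau_{Lor.}\propto z\nu$ did not. Their explanation takes the formation
length to be exponentially distributed, so that only its mean can enter,
and then expands in $\tau$. They left open whether other mechanisms lead to
scaling.

The closest other work is that of Accardi~\cite{accardi}, who proposed the
variable $z^\lambda(1-z)\nu$. From approximate formulas and from fits to
several model calculations he concluded that $\lambda\lesssim0$ for energy
loss and $\lambda\gtrsim0.5$ for absorption. More recent analyses assume a
shape for the distribution of formation lengths~\cite{brooks} or for the
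$\nu$ dependence of the attenuation~\cite{li}.

The aim of this work is to determine what scales exactly. We construct
observables which are functions of one variable, find all cases within the
two standard classes of models in which $R_M^h$ is such a function, and
bound the deviation in the other cases. The models are taken from the
literature. To our knowledge the exact laws, the classification and the
bounds are new. All results are analytic, and no fit is made.

Section II puts the two mechanisms in a common form. Section III gives the
distribution of formation times. The results are derived in Section IV and
summarized in Section V.

\section{Nuclear attenuation in absorption and energy loss models}

We write $R\equiv R_M^h$, work at fixed $Q^2$ and neglect attenuation in
deuterium. The string tension $\kappa$ is set to one, so that energies are
lengths. Throughout,
\begin{equation}
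E=z\nu,\qquad \tau\equiv\tau_{lead.}=(1-z)\nu .
\end{equation}

In the absorption model a hadron whose first constituent appears at a
distance $l$ from the DIS point $(b,x)$ survives with probability
\begin{align}
S(l)&=\int d^2b\int dx\,\rho(b,x)\,W^{A-1},\label{S}\\
W&=1-\sigma_q\!\int_x^{x+l}\!\!\rho(b,x')\,dx'
    -\sigma_h\!\int_{x+l}^{\infty}\!\!\rho(b,x')\,dx' .\nonumber
\end{align}
Here $\rho$ is a bounded density normalized to one, $W>0$, and
$0\le\sigma_q<\sigma_h$ are the cross sections before and after formation.
In the optical form $W^{A-1}$ is replaced by $e^{-(A-1)(1-W)}$. The
derivative
\begin{equation}
S'(l)=(A-1)(\sigma_h-\sigma_q)\!\int\! d^2b\,dx\,
\rho(b,x)\rho(b,x+l)W^{A-2}\label{Sp}
\end{equation}
is continuous and non-negative, with $S'(0)>0$. The same is true in the
optical form.

Following Bialas and Gyulassy~\cite{bg}, $R$ is the average of $S(l)$ over
the formation length. Energy conservation requires $l\le\tau$. We put
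$l=\tau Y_z$, where the distribution of $Y_z$ depends only on $z$, and
obtain
\begin{equation}
R(\nu,z)=\langle S(\tau Y_z)\rangle,\qquad 0<Y_z\le1 .\label{master}
\end{equation}

In the energy loss model~\cite{whs,arleo} the quark loses a random energy
$\epsilon\ge0$ and then fragments with the vacuum function $D$:
\begin{equation}
R=\frac1{D(z)}\left\langle\frac{\theta(\tau-\epsilon)}{1-\epsilon/\nu}\,
D\Big(\frac z{1-\epsilon/\nu}\Big)\right\rangle .\label{loss}
\end{equation}
We consider a range $z_0\le z<1$ in which $zD(z)$ is smooth, positive and
non-increasing, with $D\to0$ as $z\to1$. Let $w=(1-z)/z$ and $G(w)=zD(z)$.
The loss changes $w$ into $w(1-\epsilon/\tau)$, and therefore
\begin{equation}
R=\langle r_z(\epsilon/\tau)\rangle,\qquad
r_z(y)=\frac{G(w(1-y))}{G(w)},\label{r}
\end{equation}
with $r_z=0$ for $y\ge1$.

The function $r_z$ falls continuously from 1 to 0, so it defines a random
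variable through ${\rm Prob}(Y_z\ge y)=r_z(y)$. Taking $Y_z$ independent of
$\epsilon$, we have $R={\rm Prob}(\epsilon\le\tau Y_z)$. This is again
Eq.~(\ref{master}), now with $S(l)={\rm Prob}(\epsilon\le l)$. Unless stated
otherwise, the distribution of $\epsilon$ (the quenching weight) is
arbitrary but independent of $\nu$. For the usual parametrization
\begin{equation}
D\propto z^a(1-z)^\beta,\qquad \gamma\equiv1+a+\beta,\label{par}
\end{equation}
one has
\begin{equation}
r_z(y)=(1-y)^\beta\,[1-(1-z)y]^{-\gamma}.\label{rpar}
\end{equation}

In both mechanisms the nucleus enters only through $S$, and vacuum
fragmentation only through $Y_z$.

\section{Formation time}

In recursive string fragmentation~\cite{ff,lund} a string emits a hadron and
leaves a shorter string of the same kind. Let $f(z)>0$ be the first-rank
spectrum of the observed species. Let $k(\xi)$ be the density of the energy
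fraction left to the next such string. For one flavour $k(\xi)=f(1-\xi)$,
but we need only that $f$ and $k$ are bounded on each interval $[z,1]$. With
\begin{equation}
(k\otimes g)(z)=\int_z^1\frac{d\xi}{\xi}\,k(\xi)\,g(z/\xi),
\end{equation}
the density of all later strings is the convergent Volterra series
$u=k+k\otimes k+\cdots$. It is the unique solution of $u=k+k\otimes u$.

A hadron of energy $z\nu$ emitted by a string of energy $\xi\nu$ has the
constituent formation length $l=(\xi-z)\nu$~\cite{bg}. The sum over ranks is
\begin{multline}
D(z)R(\nu,z)=f(z)S(\tau)\\
+\int_z^1\frac{d\xi}\xi\,u(\xi)f(z/\xi)\,S((\xi-z)\nu),\label{ranks}
\end{multline}
where $D=f+u\otimes f$.

By the \emph{standard string} we mean
$f(z)=k(1-z)=(1+C)(1-z)^C$ with $C\ge0$. The customary value is
$C=0.3$~\cite{amp}. Substitution shows that $u=(1+C)/\xi$. The higher ranks
from strings with fractions up to $\xi$ then contribute
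$(1+C)z^{-1}(1-z/\xi)^{1+C}$ to $D$, and $D=(1+C)(1-z)^C/z$. The probability
of a formation length below $l=\tau t$, for $t<1$, is therefore
\begin{equation}
F=\frac1{(1-z)^{C}}\Big(\frac l{l+E}\Big)^{1+C}
 =(1-z)\Big(\frac tv\Big)^{1+C},\label{F}
\end{equation}
where $v=z+(1-z)t$. The remaining probability $z$ belongs to the first rank,
for which $t=1$. This is the distribution of Refs.~\cite{bg,amp}. Its mean
$\tau\,m(z)$, with
\begin{equation}
m(z)=\langle Y_z\rangle=1-\int_0^1F\,dt,\label{m}
\end{equation}
plays the role of $\tau_{Lund}$. The shape of the distribution changes with
$z$, so $R$ need not depend on the mean alone.

\section{Results}

\noindent{\bf 1. Exact scaling laws.}
{\it In the string absorption model, for any $f$, $k$, nuclear density and
cross sections, and at all $\nu$ and $z$, the subtracted ratio}
\begin{multline}
\widehat R(\nu,z)\equiv\frac1{f(z)}\Big[D(z)R(\nu,z)\\
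-\int_z^1\frac{d\xi}\xi\,k(\xi)D(z/\xi)\,R(\xi\nu,z/\xi)\Big]\label{Rhat}
\end{multline}
{\it is a function of $\tau$ only:}
\begin{equation}
\widehat R(\nu,z)=S(\tau).\label{law}
\end{equation}
{\it Conversely, Eq.~(\ref{law}) implies Eq.~(\ref{ranks}).}

All the ratios in Eq.~(\ref{Rhat}) have the same hadron energy $E$. We fix
$E$ and define
\[
\Delta(z)=D(z)R(E/z,z),\quad \varphi(z)=f(z)S\Big(E\frac{1-z}z\Big).
\]
Since $(\xi-z)\nu=E(1-z/\xi)/(z/\xi)$, Eq.~(\ref{ranks}) reads
$\Delta=\varphi+u\otimes\varphi$. Hence
\[
\Delta-k\otimes\Delta=\varphi+(u-k-k\otimes u)\otimes\varphi=\varphi,
\]
which is Eq.~(\ref{law}). Iterating $\Delta=\varphi+k\otimes\Delta$ gives the
converse. For $S=1$ this is the integral equation of Field and
Feynman~\cite{ff}. At fixed $E$ the nucleus changes only its source term.

For the standard string the law becomes local. Integrating
Eq.~(\ref{master}) by parts and using Eq.~(\ref{F}), we get
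\begin{equation}
(1-z)^C[S(\tau)-R]=\int_0^\tau\!\Big(\frac l{l+E}\Big)^{1+C}S'(l)\,dl .
\label{parts}
\end{equation}
We differentiate in $\nu$ at fixed $E$, using $d\tau=d\nu$ and
$d\ln(1-z)=z\,d\nu/\tau$. Division by $(1-z)^C$ gives
\[
\frac{Cz}\tau(S-R)+S'-\Big(\frac{\partial R}{\partial\nu}\Big)_E=(1-z)S',
\]
that is,
\begin{equation}
CR+\frac\tau z\Big(\frac{\partial R}{\partial\nu}\Big)_{E}
=CS(\tau)+\tau S'(\tau).\label{local}
\end{equation}
The left side is measurable and contains only the vacuum constant $C$. The
right side depends on $\tau$ alone.

The law can also be tested without derivatives. Let $R_i(\tau)$ be the ratio
at hadron energy $E_i$, and let $z_i=E_i/(E_i+\tau)$. Equation~(\ref{local})
gives
\[
(R_2-R_1)'+\frac{Cz_2}\tau(R_2-R_1)=\Big(\frac{z_2}{z_1}-1\Big)R_1' .
\]
Here $z_2/z_1-1=(E_2/E_1-1)(1-z_2)$, and $(1-z_2)^C$ is an integrating
factor. Thus
\begin{multline}
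\Big[(1-z_2)^C(R_2-R_1)\Big]_{\tau_a}^{\tau_b}\\
=\Big(\frac{E_2}{E_1}-1\Big)\int_{\tau_a}^{\tau_b}(1-z_2)^{1+C}\,dR_1(\tau).
\label{two}
\end{multline}
At $\tau_a=0$ both ratios equal $S(0)$. One curve $R_1(\tau)$ therefore
determines $R$ in the whole $(\nu,z)$ plane, without knowledge of $\rho$,
$\sigma_q$, $\sigma_h$ or $\kappa$.

A second law holds at high energy. Let $\sigma_q=0$, so that $S(\infty)=1$,
and let $\Psi(E)$ be the integral in Eq.~(\ref{parts}) extended to infinity.
Then $(1-z)^C(1-R)-\Psi$ is the difference between $(1-z)^C[1-S(\tau)]$ and
the part of that integral above $\tau$. Both lie between $0$ and
$1-S(\tau)$, so
\begin{equation}
\big|(1-z)^C(1-R)-\Psi(z\nu)\big|\le1-S(\tau).\label{lor}
\end{equation}
For a nucleus of finite diameter the right side vanishes once $\tau$ exceeds
that diameter. In this region $(1-z)^C(1-R)$ scales exactly in
$\tau_{Lor.}$, the variable which fails for $R$ in Ref.~\cite{aga08}.

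Equations (\ref{law}), (\ref{local}) and (\ref{lor}) were derived at fixed
$E$. They remain true, with $S(l;E)$ in place of $S(l)$, if the cross
sections depend on $E$. Any remaining dependence of $\widehat R$ on $E$ then
measures this effect directly.

Energy loss has an exact law of its own. For the form (\ref{par}) and a
quenching weight with a continuous density $S'$ at $\epsilon>0$,
Eq.~(\ref{rpar}) gives
\begin{multline*}
(1-z)^\beta R=S(0)(1-z)^\beta\\
+\nu\int_z^1(\xi-z)^\beta\xi^{-\gamma}S'((1-\xi)\nu)\,d\xi .
\end{multline*}
The Riemann--Liouville derivative of order $\beta+1$, with base point $z=1$,
annihilates the first term and inverts the Abel integral. At fixed $\nu$,
\begin{equation}
\frac{z^\gamma}{\nu\,\Gamma(\beta+1)}
\Big(\!-\frac\partial{\partial z}\Big)^{\beta+1}
\big[(1-z)^\beta R\big]=S'(\tau).\label{abel}
\end{equation}

\medskip
\noindent{\bf 2. When the ratio itself scales.}
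{\it Let $R$ have the form (\ref{master}), with $S$ bounded, right-continuous,
non-decreasing and not constant. Let each $Y_z$ take values arbitrarily close
to 1. Then $R=\Phi(c(z)\tau)$ with $c>0$ holds for all $\nu>0$, on an
interval of $z$, if and only if the distribution of $Y_z$ is independent of
$z$ and $c$ is constant there.}

Sufficiency is evident. For necessity, write
$S(l)=S(0)+[S(\infty)-S(0)]\,{\rm Prob}(T\le l)$, where $T>0$ is a random
variable independent of $Y_z$. Scaling means that the distribution of
$c(z)T/Y_z$ does not depend on $z$. Neither, then, does
\[
\langle T^{-is}\rangle\,M_z(is),\qquad M_z(p)=\langle(Y_z/c(z))^p\rangle,
\]
for real $s$. The first factor is non-zero near $s=0$. Hence
$M_{z}-M_{z'}$ vanishes on a segment of the imaginary axis. This difference
is analytic for ${\rm Re}\,p>0$ and continuous up to the axis, because
$0<Y_z\le1$. By the reflection principle it vanishes identically. The
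distribution of $Y_z/c(z)$ is thus independent of $z$. Its upper end point is
$1/c(z)$, so $c$ is constant, and the statement follows.

A single nucleus suffices for this argument. Both models of Section II reach
the kinematic limit $Y_z=1$. In these models, therefore, neither
$\tau_{Lund}$, nor $\tau_{Lor.}$, nor $z^\lambda(1-z)\nu$ with
$\lambda\ne0$ is a scaling variable of $R$ at all energies. The exponential
distribution of Ref.~\cite{aga08} avoids this conclusion because it extends
beyond the limit $l=\tau$. For the standard string
${\rm Prob}(Y_z=1)=z$, so $\tau_{lead.}$ fails as well, and it is necessary to
pass from $R$ to $\widehat R$.

For energy loss the condition is that $\chi(t)=G(wt)/G(w)$ be independent of
$w$ for $0<t\le1$. Then $\chi(tt')=\chi(t)\chi(t')$. Continuity gives
$\chi=t^\beta$, with $\beta>0$ since $G(0)=0$. {\it Thus a non-zero energy
loss gives exact scaling on $z_0\le z<1$ if and only if}
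\begin{equation}
D(z)\propto z^{-1-\beta}(1-z)^\beta,\label{unique}
\end{equation}
{\it and then
$R=\langle\theta(\tau-\epsilon)(1-\epsilon/\tau)^\beta\rangle$.}
The special role of $\gamma=0$ can be read from Eq.~(7) of
Ref.~\cite{accardi}, where fluctuations are neglected. The argument above
shows that there is no other solution for any quenching weight. This settles
the question of Ref.~\cite{aga08} for the model (\ref{loss}).

The observed linear law is consistent with these statements. If
$|S(l)-a_{11}-a_{12}l|\le\delta$ for $l\le\tau_{max}$, then averaging gives
\begin{equation}
|R-a_{11}-a_{12}\,\tau\langle Y_z\rangle|\le\delta
\qquad(\tau\le\tau_{max}),
\end{equation}
with no expansion in $\tau$. The variable $\tau\langle Y_z\rangle$ is the
mean Lund time for the string. For energy loss, integration of
Eq.~(\ref{r}) gives $\nu D(z)^{-1}\int_z^1D(z')\,dz'/z'$. Linearity alone
thus does not identify the mechanism.

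\medskip
\noindent{\bf 3. Bounds on the violation.}
We measure the departure of $R$ from $\tau_{lead.}$ scaling by
\begin{equation}
\lambda(\nu,z)=
\frac{z\,(\partial R/\partial z)_\tau}{\tau\,(\partial R/\partial\tau)_z}.
\end{equation}
If $R$ is a function of $z^\lambda(1-z)\nu$, this is the exponent of
Ref.~\cite{accardi}.

{\it For the standard string and any nuclear density,}
\begin{equation}
0<\lambda\le\lambda_\infty\equiv1+\frac z{(1+C)(1-z)} .\label{up}
\end{equation}
{\it Moreover, with $\lambda_0=zm'(z)/m(z)$,}
\begin{equation}
\lambda\ge\frac{\lambda_0(z)}K\ge\frac1{(2+C)K}.\label{low}
\end{equation}
{\it Here $K=1$ for a uniform convex nucleus. For a smooth, spherical,
log-concave density, such as a Woods--Saxon or Gaussian one,
$K=\sqrt{\cosh(X/2)}$ in the optical form with $\sigma_q=0$, where
$X=(A-1)\sigma_h\int\rho(0,x)\,dx$.}

Let $d\mu(t)$ be $t$ times the distribution of $Y_z$. By Eq.~(\ref{F}) it
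has density $(1+C)zF/v$ for $t<1$, and mass $z$ at $t=1$. Also
\[
-z\,\partial_zF=F\Big[\frac z{1-z}+\frac{(1+C)z(1-t)}v\Big].
\]
Hence $-z\,\partial_zF\,dt=h\,d\mu$, where
\[
h(t)=\lambda_\infty-\frac{Ct}{1+C}\quad(t<1),\qquad h(1)=0 .
\]
We differentiate $R=S(\tau)-\tau\int_0^1S'(\tau t)F\,dt$ in $z$, and
Eq.~(\ref{master}) in $\tau$. The result is
\begin{equation}
\lambda=\frac{\int h(t)\,S'(\tau t)\,d\mu}{\int S'(\tau t)\,d\mu}.\label{avg}
\end{equation}
Since $0<h\le\lambda_\infty$ for $t<1$, Eq.~(\ref{up}) follows.

For constant $S'$ the average (\ref{avg}) equals $\lambda_0$. Suppose now
that
\begin{equation}
S'(l_2)\le K\,S'(l_1)\quad\text{for }0\le l_1\le l_2 .\label{K}
\end{equation}
Then $q(l)=\sup_{l'\ge l}S'(l')$ is non-increasing, and $S'\le q\le KS'$. Two
non-increasing functions have non-negative covariance (Chebyshev's integral
inequality). Applying this to $h$ and $q$, we obtain
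\[
\lambda\ge\frac1K\,\frac{\int h\,q(\tau t)\,d\mu}{\int q(\tau t)\,d\mu}
\ge\frac{\lambda_0}K .
\]

To bound $\lambda_0$ we use Eq.~(\ref{local}), which holds for any smooth
$S$. The choice $S(l)=l$, $R=\tau m$ gives
\begin{equation}
(1-z)\lambda_0=1+Cz-\frac{(1+C)z}m .\label{l0}
\end{equation}
The weighted arithmetic--geometric mean inequality gives $v\ge t^{1-z}$.
Hence $F\le(1-z)t^{(1+C)z}$, and by Eq.~(\ref{m})
\[
m\ge\frac{(2+C)z}{1+(1+C)z}.
\]
Substitution in Eq.~(\ref{l0}) yields $\lambda_0\ge1/(2+C)$.

It remains to verify Eq.~(\ref{K}). In a uniform convex nucleus of density
$\rho_0$, let $p(l)$ be the area of those impact parameters whose chord is
longer than $l$. Equation~(\ref{Sp}) becomes
\[
S'(l)\propto\int_0^\infty p(l+s)\,
[1-\rho_0(\sigma_ql+\sigma_hs)]^{A-2}\,ds .
\]
Both factors are non-increasing in $l$, as is the exponential of the optical
form. So $K=1$.

For a log-concave density put $\sigma=(A-1)\sigma_h$. Suppressing $b$, we
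have $S'=\sigma\int d^2b\,H$ with
\[
H(l)=\int\rho(x-l)\rho(x)\vartheta(x)\,dx,\quad
\vartheta=e^{-\sigma\int_x^\infty\rho}.
\]
The logarithmic derivative of $\rho\vartheta$ is $\rho'/\rho+\sigma\rho$. It
is positive for $x<0$ and non-increasing for $x>0$, so $\rho\vartheta$ is
unimodal. The convolution of a log-concave density with a unimodal one is
unimodal~\cite{ibragimov}. Therefore $H(l_1)\ge\min\{H(0),H(l_2)\}$, and it
is enough to show that $H(l)\le KH(0)$.

Let $s=\sigma\int_0^x\rho$. It ranges over $|s|<X_b/2$, where
$X_b=\sigma\int\rho\,dx\le X$, and $\vartheta\propto e^s$. Denote by an
overline the average with weight $\rho^2dx\propto\rho\,ds$. This weight is
even in $s$ and non-increasing in $|s|$. Then
\begin{multline*}
\frac{H(l)^2}{H(0)^2}\le
\frac{\overline{\cosh2s}}{(\overline{\cosh s})^2}
\le\frac{\overline{\cosh2s}}{\overline{\cosh s}}\\
\le\frac{\int_0^{X_b/2}\cosh2s\,ds}{\int_0^{X_b/2}\cosh s\,ds}
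=\cosh\frac{X_b}2\le K^2 .
\end{multline*}
The first step is the Cauchy--Schwarz inequality. The third is Chebyshev's
inequality for the measure $\cosh s\,ds$, since $\cosh2s/\cosh s$ increases
with $|s|$. This completes the proof of Eq.~(\ref{low}).

For uniform nuclei the bounds cannot be improved. As $\nu\to0$,
Eq.~(\ref{avg}) tends to $\lambda_0$, and Eq.~(\ref{F}) gives
$\lambda_0\to1/(2+C)$ as $z\to1$. As $\nu\to\infty$ the weight in
Eq.~(\ref{avg}) concentrates at $t=0$, so $\lambda\to\lambda_\infty$.

For energy loss, define
\[
\eta=\frac{d\ln G}{d\ln w}=-z(1-z)\frac{d\ln(zD)}{dz}.
\]
{\it If $\eta$ is non-decreasing in $z$, then $R$ is non-increasing in $z$ at
fixed $\tau$. This remains true for a $\nu$-dependent quenching weight,
provided ${\rm Prob}(\epsilon>l)$ is non-decreasing in $\nu$ for every $l$.}

Indeed, regarding $\eta$ as a function of $w$,
\[
r_z(y)=\exp\Big[-\int_{\ln(1-y)}^0\eta(we^s)\,ds\Big].
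\]
This is non-increasing in $y$ and in $z$. Raising $z$ at fixed $\tau$ also
raises $\nu$, which can only shift $\epsilon$ upward. Neither change can
increase the average (\ref{r}). Thus $\lambda\le0$ wherever $R$ grows with
$\nu$.

For the form (\ref{par}), $\eta=\beta-\gamma(1-z)$, and the condition is
$\gamma\ge0$. Let also $\beta>1$ and $\eta>0$, and let the weight be
independent of $\nu$. With $y=\epsilon/\tau$ and $B=yr_z/[1-(1-z)y]\ge0$,
Eq.~(\ref{rpar}) gives
\[
z\,\partial_zr_z=-\gamma zB,\qquad
\tau\,\partial_\tau r_z=\Big(\eta+\frac{\beta zy}{1-y}\Big)B .
\]
Averaging over $0<y<1$, we obtain
\begin{equation}
-\frac{\gamma z}{\beta-\gamma(1-z)}\le\lambda\le0 .\label{lossb}
\end{equation}
The two ends are approached by weights concentrated near $y=0$ and $y=1$.
For pions $a\approx-1$ and $\beta\approx1.5$~\cite{accardi}. At $a=-1$ the
lower end is $-1$ for all $z$.

\begin{table}[t]
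\caption{Proved ranges of $\lambda$ at all $\nu$ and $z$, for $C=0.3$ and
$a=-1$. The value $X=4.5$ corresponds to $\sigma_h=25$ mb and 1.8 nucleons
per fm$^2$, about the central thickness of xenon.}\label{tab}
\begin{tabular}{lc}
\hline\hline
Model & Range\\
\hline
Energy loss, any $\nu$-independent weight & $-1\le\lambda\le0$\\
String, any density & $0<\lambda\le\lambda_\infty$\\
String, Woods--Saxon, $X\le4.5$ & $0.19<\lambda\le\lambda_\infty$\\
String, uniform nucleus & $0.43<\lambda\le\lambda_\infty$\\
\hline\hline
\end{tabular}
\end{table}

The bounds are collected in Table~\ref{tab}. For comparison,
Ref.~\cite{accardi} finds $\lambda=0.34$ for $\pi^+$ on krypton. This value
lies outside the energy loss range. It is allowed by the bound for a heavy
diffuse nucleus, but not by the bound for a uniform one. The comparison is
only indicative, because that exponent comes from a fit over a wide
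kinematic range.

\section{Conclusions}

In the string absorption model $\tau$ scaling becomes exact when $R_M^h$ is
replaced by the subtracted ratio (\ref{Rhat}) or, for the standard string, by
the local combination (\ref{local}). The scaling variable is $\tau_{lead.}$,
and the scaling function of the subtracted ratio is the survival probability
at a known formation length. No expansion in $\tau$ or in the opacity is
involved.

The ratio itself can scale at all energies only in $\tau_{lead.}$. It does
not do so for the standard string, and for energy loss it does so only with
the fragmentation function (\ref{unique}). The two mechanisms violate this
scaling in opposite directions, within the limits (\ref{up}), (\ref{low}) and
(\ref{lossb}). The criterion of Ref.~\cite{accardi} is thereby proved for
whole classes of models and made quantitative.

These statements are exact within the models of Sections II and III. Each
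mechanism is treated separately, and resonance decays, secondary hadrons and
the fragmentation of radiated gluons are left out. We have not shown that the
data obey the new laws. In fact, a calculation with the distribution
(\ref{F}) and one choice of cross sections did not reproduce the measured $z$
dependence~\cite{amp}. Equation~(\ref{two}) contains no nuclear parameter.
Applied to two-dimensional data~\cite{hermes11,clas}, it would test the
standard string for all densities and constant cross sections at once.

\end{document}
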